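\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ch}{ch}

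\title{Topological Hochschild Homology, Periodic Points, and Regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the periodic point invariants of a family of self-maps in terms of higher algebraic $K$-theory. Up to bounded torsion, the invariants attached to the periods $mp^e$ are given by the $p$-adic regulators of the eigenbundles of homology. As a consequence, Borel classes force periodic points, even when the Reidemeister traces of all iterates vanish. We also show that the rational extension of Almkvist's theorem to higher $K$-groups is equivalent to a nonvanishing statement for $p$-adic regulators. We prove this extension in degree one and, for any fixed set of eigenvalues, in all sufficiently high degrees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lefschetz theorem deduces the existence of a fixed point from the nonvanishing of a trace. Traces see the degree zero part of algebraic $K$-theory, and it is natural to ask whether the higher $K$-groups also force fixed or periodic points. Campbell and Ponto \cite{CP} identified the Reidemeister trace with a transfer in topological Hochschild homology, as the first step toward reading the cyclotomic trace as a statement about fixed points. In degree zero this program was carried out in \cite{MP,CLMPZ}, and the authors of \cite{CLMPZ} suggest that $K$-theory may hold deeper dynamical information. The higher $K$-groups are probed by \emph{families} of maps. In this paper we determine, rationally, what the periodic points of a family see of them.

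For a single map $f$ of a finite complex the answer is classical. The action of $f$ on homology defines a class in the reduced $K$-group of endomorphisms $\widetilde K_0(\End\Z)$. This class records the signed multiplicity of each nonzero eigenvalue. By Almkvist's theorem \cite{Alm} it is determined by the Lefschetz numbers $L(f^n)$, so it vanishes if $f$ has no periodic points. A special case is Fuller's theorem \cite{Ful}: a homotopy equivalence of a finite complex with nonzero Euler characteristic has a periodic point.

Now let $B$ be a finite connected complex. By a \textbf{family} we mean a fiber bundle $E\to B$ whose fiber $M$ is a compact ENR, together with a map $f\colon E\to E$ over $B$. The Fuller map
\[
\Psi^nf(x_1,\dots,x_n)=(f(x_n),f(x_1),\dots,f(x_{n-1}))
\]
commutes with cyclic permutation, and its fixed points are those of $f^n$. Its fiberwise fixed point index is the \textbf{Fuller class}
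\[
\tau_n(f)\in\pi^0(B\times BC_n).
\]
Apart from the Lefschetz number, this is a torsion class. The regulators of higher $K$-theory have infinite order, so no single Fuller class can detect them. We show that they are detected by the whole sequence.

Choose a monic polynomial $P\in\Z[t]$ such that $P(f)$ annihilates $H_*(M;\Z)$. Fix a prime $p$ and a finite field $\F_q$ of characteristic $p$ over which $P$ splits. Let $\cO$ be the ring of Witt vectors of $\F_q$, and let $\omega(a)\in\cO$ be the Teichm\"uller lift of $a\in\F_q$. The local system $H_i(M;\cO)$ is a sum of local systems $H_{i,a}$ on which $f-\omega(a)$ is topologically nilpotent. These define classes
\[
\xi_a=\sum_i(-1)^i[H_{i,a}]\in K(\cO)^0(B).
\]
The \textbf{$p$-adic regulator} $\reg_j(\xi_a)$ is the component of $\xi_a$ in $H^{2j-1}(B;K_{2j-1}(\cO;\Q_p))$. Both the Fuller classes and the Dennis traces $\tr(\xi_a)$ map to the cohomology theory represented by
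\[
T_e=\big(\THH(\cO)^\wedge_p\big)^{hC_{p^e}}.
\]
This theory is a module over the Witt vectors $W_{e+1}(\cO)$. We write $[x]$ for the Teichm\"uller element of $x\in\cO$, and a bar for the reduced part of a cohomology class. Our first main theorem is a Lefschetz formula for regulators.

\begin{thm}\label{thm:A}
There is an integer $c$ such that, for all $e\ge0$ and $m\ge1$,
\[
p^c\Big(\overline{\tau_{p^e}(f^m)}-\sum_{a\ne0}[\omega(a)]^m\,\tr(\overline{\xi_a})\Big)=0
\qquad\text{in }T_e^0(B).
\]
The classes $\overline{\tau_{p^e}(f^m)}\in T_e^0(B)$ have bounded order if and only if $\reg_j(\xi_a)=0$ for all $j\ge1$ and all $a\neq0$.
\end{thm}

The consequences for periodic points can be stated with real characteristic classes. A flat complex vector bundle $H$ has Borel classes $b_j(H)\in H^{2j-1}(B;\R)$. Put
\[
b_j(E)=\sum_i(-1)^ib_j(H_i(M;\C)),\qquad b_j(f,\lambda)=\sum_i(-1)^ib_j(H_i^\lambda),
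\]
where $H_i^\lambda\subset H_i(M;\C)$ is the generalized $\lambda$-eigenbundle of $f$. These are higher versions of the Euler characteristic and of the multiplicity of $\lambda$. To pass from $p$-adic to real regulators we use the following arithmetic condition.

\begin{itemize}
\item[$(R_j)$] For every number field $F$ and every nonzero $x\in K_{2j-1}(F)\otimes\Q$, there are infinitely many primes $p$ such that $x$ has nonzero image in $K_{2j-1}(F_v;\Q_p)$ for some place $v$ over $p$.
\end{itemize}

Condition $(R_1)$ is true. For $j\geq 2$, it is a weak form of the Leopoldt--Schneider conjecture \cite{Sch}.

\begin{thm}\label{thm:B}
Suppose that for every $n$ the family $f$ is fiberwise homotopic to a map whose $n$th iterate has no fixed points. For example, suppose that $f$ has no periodic points.
\begin{enumerate}
\item If $f$ is a fiberwise homotopy equivalence, then $b_j(E)=0$ for all $j$. It is enough that $f$ be invertible on $H_*(M;\F_p)$ for one odd regular prime $p$.
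\item If the eigenvalues of $f$ are integers, $p$ is an odd regular prime and $p\nmid a$, then $\sum_{\lambda\equiv a\bmod p}b_j(f,\lambda)=0$ for all $j$.
\item For every $\lambda\neq0$ we have $b_j(f,\lambda)=0$ if $j=1$, if $j\ge j_0$, or if $(R_j)$ holds. Here $j_0$ depends only on $P$.
\end{enumerate}
\end{thm}

Part (1) extends Fuller's theorem to all degrees. These obstructions are invisible to $\THH$ itself. In Example~\ref{ex:main} the fiberwise Reidemeister trace of every iterate is zero, and yet the periodic points cannot be removed.

The same formula governs the higher form of Almkvist's theorem. The Fuller classes extend to a homomorphism
\[
\tau=(\tau_n)\colon\widetilde K_k(\End\Z)\to\prod_{n\ge1}\pi_k\THH(\Z)^{hC_n},
\]
which is injective for $k=0$ by Almkvist's theorem. For $k>0$ the source is torsion unless $k$ is odd.

\begin{thm}\label{thm:C}
\begin{enumerate}
\item The map $\tau\otimes\Q$ is injective in degree $2j-1$ if and only if $(R_j)$ holds.
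\item The map $\tau\otimes\Q$ is injective in degree one, but $\tau$ is not.
\item Fix a monic $P\in\Z[t]$. In all sufficiently high degrees, $\tau\otimes\Q$ is injective on the classes coming from endomorphisms annihilated by $P$.
\end{enumerate}
\end{thm}

We do not prove $(R_j)$ for $j\ge2$, and to our knowledge it is open. Part (1) shows that it cannot be avoided. We also prove no converse to Theorem~\ref{thm:B}.

Several earlier results are close to these. The map from endomorphism $K$-theory to $\TR$ is constructed in \cite{LM,CLMPZ}, and the classes $\tau_n$ are its homotopy fixed point analogues. The comparison with Fuller maps follows the degree zero argument of \cite{CP,MP,CLMPZ}. B\"okstedt, Hsiang and Madsen \cite{BHM} showed that the cyclotomic trace detects the Borel classes of $\Z$. This is the algebraic content of the case $f=\mathrm{id}$, and our use of $p$-adic regulators follows \cite{BHM,LRRV}. Degree one invariants of the same kind appear in one-parameter fixed point theory \cite{GN} and as gyration numbers \cite{KRW}. Williams \cite{Wil} showed that the fiberwise Fuller trace is finer than the Reidemeister traces of the iterates. The new points here are the formula for arbitrary $f$, which separates the eigenvalues, and the resulting description of the rational kernel of $\tau$.

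\subsection{Outline}
In Section~\ref{sec:char} we attach a character to a class in endomorphism $K$-theory. In Section~\ref{sec:fuller} we show that the Fuller classes are values of this character. Section~\ref{sec:witt} contains two lemmas on $\THH(\cO)$, and Section~\ref{sec:formula} uses them to prove Theorem~\ref{thm:A}. Theorem~\ref{thm:B} and the examples are in Section~\ref{sec:example}, and Theorem~\ref{thm:C} is proved in Section~\ref{sec:almkvist}. A computation with Borel classes is left to the appendix.

\subsection{Notation}
We work with $\infty$-categories, and $\T$ is the circle group. The complex $B$ has a base point $b_0$. For a spectrum $X$ we put $X^0(B)=[\Sigma^\infty_+B,X]$. The reduced part of $x\in X^0(B)$ is $\bar x=x-x|_{b_0}$, and $x$ is \textbf{reduced} if $x=\bar x$. Since $B$ is finite, there is a natural decomposition
\[
X^0(B)\otimes\Q=\bigoplus_kH^k(B;\pi_kX\otimes\Q),
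\]
and the \textbf{components} of a class refer to it. We put $K_k(R;\Z_p)=\pi_kK(R)^\wedge_p$ and $K_k(R;\Q_p)=K_k(R;\Z_p)\otimes\Q$. The $K$-theory of finitely generated modules over a noetherian ring $A$ is $G(A)$. The class $b_j(H)$ is the image of the degree $2j-1$ component of $[H]\in K(\C)^0(B)$ under the Borel regulator $K_{2j-1}(\C)\to\R$.

\section{Characters in $\THH$}\label{sec:char}

In this section we set up the formal part of the argument. We use that $\THH$ is a symmetric monoidal functor from small idempotent complete stable $\infty$-categories to spectra with $\T$-action. We also use the Dennis trace $\tr\colon K(\cC)\to\THH(\cC)^{h\T}$. On an object $V$, it is the image of the unit under the functor $\Perf(\Sph)\to\cC$ that picks out $V$. See \cite{BGT,NS}.

For ring spectra $A$ and $R$, let $\Rep(A,R)$ be the category of exact functors $\Perf(A)\to\Perf(R)$. Its objects are the bimodules that are perfect over $R$. In particular $\Rep(\Sph[t],R)$ is the category $\End R$ of perfect $R$-modules with an endomorphism. Evaluation gives a $\T$-equivariant pairing
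\[
\THH(A)\wedge\THH(\Rep(A,R))\to\THH(R).
\]

\begin{defn}
The \textbf{character} of $\xi\in K(\Rep(A,R))^0(B)$ is the $\T$-equivariant map
\[
\chi_\xi\colon\THH(A)\to F(B_+,\THH(R))
\]
obtained by pairing with $\tr(\xi)$. We use the same name for the induced homomorphisms $\pi_0\THH(A)^{hC_n}\to(\THH(R)^{hC_n})^0(B)$.
\end{defn}

The following properties are immediate from the definition.

\begin{prop}\label{prop:char}
\begin{enumerate}
\item The character is additive in $\xi$ and natural in $B$.
\item For $\phi\colon A'\to A$ and $\psi\colon R\to R'$ we have $\chi_{\phi^*\xi}=\chi_\xi\circ\phi_*$ and $\chi_{\psi_*\xi}=\psi_*\circ\chi_\xi$.
\item If $A=R$ is commutative and $\xi$ comes from $K(R)^0(B)$, then $\chi_\xi$ is multiplication by $\tr(\xi)$.
\item If $\xi$ is the class of a local system $b\mapsto V_b$ of objects of $\Rep(A,R)$, then $\chi_\xi$ is the family of maps induced by the functors $V_b$.
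\item The character commutes with restrictions and transfers between finite subgroups of $\T$, and with the action of their Burnside rings.
\end{enumerate}
\end{prop}

An element $x$ of $A$ determines a $C_n$-fixed vertex $x\wedge\dots\wedge x$ in the $n$-fold edgewise subdivision of the cyclic bar construction. We denote its class by $[x]_n\in\pi_0\THH(A)^{hC_n}$. It is natural in $A$.

\begin{defn}
For $\xi\in K(\End R)^0(B)$, put
\[
\tau_n^{(m)}(\xi)=\chi_\xi([t^m]_n)\in(\THH(R)^{hC_n})^0(B),\qquad \tau_n(\xi)=\tau_n^{(1)}(\xi).
\]
\end{defn}

By Proposition~\ref{prop:char}(2), $\tau_n^{(m)}$ is $\tau_n$ applied to the $m$th iterate. These classes vanish on zero endomorphisms. Hence they are defined on $\widetilde K(\End R)$, the cofiber of the split inclusion $K(R)\to K(\End R)$ given by $V\mapsto(V,0)$. Taking $B=S^k$ gives the map $\tau$ of the introduction.

\begin{lem}\label{lem:restrict}
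The restriction of $\tau_{nm}(\xi)$ from $C_{nm}$ to $C_n$ is $\tau_n^{(m)}(\xi)$.
\end{lem}

\begin{proof}
The spectrum $\THH(\Sph[t])$ is the suspension spectrum of the cyclic bar construction of $\mathbb N$. Its weight $nm$ part is $\T/C_{nm}$. Both $[t]_{nm}$ and $[t^m]_n$ are represented by $C_n$-fixed points of this part, and the space of such points is path connected.
\end{proof}

\section{Fuller classes and periodic points}\label{sec:fuller}

A family $f$ gives a local system $b\mapsto(\Sigma^\infty_+E_b,f_b)$ of objects of $\End\Sph$, and so a class $[f]\in K(\End\Sph)^0(B)$. In this section we identify $\tau_n[f]$ with the Fuller class. The first step is the version for families of \cite[Thm.~1.2]{CP}.

\begin{lem}\label{lem:vertex}
Under the Morita equivalence $\THH(\Perf\Sph)\simeq\Sph$, the inclusion of vertices $(\End\Sph)^\simeq\to\Omega^\infty\THH(\Perf\Sph)$ is the symmetric monoidal trace, as a map of spaces.
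\end{lem}

\begin{proof}
The spectrum $\THH(\Perf\Sph)$ is the spectrally enriched coend of $\map(V,V)$. Composition is an equivalence of bimodules
\[
\map(V,\Sph)\wedge\map(\Sph,V')\xrightarrow{\ \sim\ }\map(V,V').
\]
Composing in the other order gives a map from the coend to $\map(\Sph,\Sph)$. It is an equivalence by the co-Yoneda lemma, and it is inverse to the inclusion of the object $\Sph$. On the vertices over $V$ it is the composite $\map(V,V)\simeq V^\vee\wedge V\to\Sph$, naturally with respect to equivalences of $V$. This composite is the trace.
\end{proof}

\begin{thm}\label{thm:fuller}
The class $\tau_n[f]\in(\Sph^{hC_n})^0(B)=\pi^0(B\times BC_n)$ is the fiberwise trace of $\Psi^nf$. It vanishes if $f$ is fiberwise homotopic to a map whose $n$th iterate has no fixed points.
\end{thm}

\begin{proof}
Let $\cC=\Perf\Sph$ and $V_b=\Sigma^\infty_+E_b$. By Proposition~\ref{prop:char}(4), $\tau_n[f]$ is represented by the family of $C_n$-fixed vertices $(f_b,\dots,f_b)$ in the $n$-fold subdivision of the cyclic bar construction of $\cC$.

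Let $\rho$ be the cyclic permutation of $\cC^{\otimes n}$. Regrouping smash factors identifies this subdivision with the cyclic bar construction of $\cC^{\otimes n}$ twisted by $\rho$. The identification is equivariant when $C_n$ acts on the pair $(\cC^{\otimes n},\rho)$ by permuting the factors; this is the unwinding isomorphism of \cite{CLMPZ}. It takes our vertex to the twisted endomorphism $f_b^{\otimes n}$ of $V_b^{\otimes n}$.

The smash product $\cC^{\otimes n}\to\cC$ is an equivalence and is invariant under permutations. So it identifies $(\cC^{\otimes n},\rho)$ with the pair $(\cC,\mathrm{id})$, with trivial $C_n$-action. It takes $(V_b^{\otimes n},f_b^{\otimes n})$ to $(V_b^{\wedge n},\Psi^nf_b)$, with $C_n$ acting by permutation. It also preserves the unit vertex. Thus $\tau_n[f]$ is the composite
\[
B\times BC_n\to(\End\Sph)^\simeq\to\Omega^\infty\THH(\cC),
\]
where the first map classifies $\Psi^nf$. Lemma~\ref{lem:vertex} gives the first claim.

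For the second, $[f]$ depends only on the fiberwise homotopy class, so we may assume that $f^n$ has no fixed points. Over a finite subcomplex $Y\subset B\times BC_n$, the map $\Psi^nf$ is a fixed point free map of a bundle of compact ENRs. Its trace in $\pi^0(Y)$ is its fiberwise fixed point index \cite{DP}, which is zero \cite{Dol}. The groups $\pi^{-1}(Y)$ are finite, so there is no $\lim^1$ term, and the class vanishes on $B\times BC_n$.
\end{proof}

Now put $A=\Z[t]/(P)$. A finitely generated $A$-module is perfect over $\Z$, so there are maps $G(A)\to K(\Rep(A,\Z))\to K(\End\Z)$. We use them to apply $\tau_n^{(m)}$ to classes in $G(A)^0(B)$. For a family $f$, let
\[
\xi(f)=\sum_i(-1)^i[H_i(M;\Z)]\in G(A)^0(B).
\]

\begin{cor}\label{cor:linear}
The image of $\tau_n(f^m)$ in $(\THH(\Z)^{hC_n})^0(B)$ is $\tau_n^{(m)}(\xi(f))$.
\end{cor}

\begin{proof}
The image of $[f]$ in $K(\End\Z)^0(B)$ is the class of the local system $C_*(E_b;\Z)$. Its Postnikov filtration is a finite filtration by local systems in $\End\Z$. By additivity its class is the image of $\xi(f)$. Apply Proposition~\ref{prop:char}(2).
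\end{proof}

\section{$\THH$ of Witt rings}\label{sec:witt}

Fix $p$ and $\cO=W(\F_q)$, and let $L=\cO[1/p]$. Put $T=\THH(\cO)^\wedge_p$, so that $T_e=T^{hC_{p^e}}$. We need four known results.

\begin{enumerate}
\item[(a)] We have $\pi_0T=\cO$ and $\pi_{2i-1}T=\cO/i$ for $i\geq1$, and the other homotopy groups vanish. This is B\"okstedt's computation \cite{Bok} together with \'etale base change.

\item[(b)] The Frobenius $\varphi\colon T\to T^{tC_p}$ is an isomorphism on $\pi_k$ for $k\ge0$ \cite{BM,Rog,Mat}. Consequently the maps $T^{C_{p^e}}\to T_e$ and $T^{h\T}\to(T^{tC_p})^{h\T}$ are isomorphisms on $\pi_k$ for $k\ge1$ \cite[Cor.~II.4.9]{NS}.

\item[(c)] The cyclotomic trace $K_k(\cO;\Z_p)\to\TC_k(\cO;\Z_p)$ is an isomorphism for $k\ge0$ \cite{HM}. These groups are finite for even $k>0$. For $j\ge2$, the group $K_{2j-1}(\cO;\Z_p)$ is torsion free when $(p-1)\nmid j$ \cite[\S VI.7]{Wei}.

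\item[(d)] For a commutative ring $R$ there is a natural ring isomorphism $W_{e+1}(R)\cong\pi_0\THH(R)^{C_{p^e}}$. It takes the Verschiebung $V$ to the transfer, and the Teichm\"uller element $[x]$ to a lift of $[x]_{p^e}$ \cite{HM}.
\end{enumerate}

By the localization sequence, $K_k(\cO;\Q_p)\to K_k(L;\Q_p)$ is injective for $k\ge1$. So the regulators of a class depend only on its image over $L$.

For $e\geq1$, let $\epsilon=p-[C_{p^e}/C_{p^{e-1}}]$ in the Burnside ring of $C_{p^e}$. For $e=0$, let $\epsilon=p$. In Witt vectors $\epsilon=p-V(1)$, and its ghost components are $(p,0,\dots,0)$. We have $\epsilon^2=p\epsilon$. The next lemma gives the uniformity in Theorem~\ref{thm:A}.

\begin{lem}\label{lem:epsilon}
For $k\geq1$ the groups $\pi_kT_e$ are finite. There is an integer $c_1$, depending only on $p$ and $\dim B$, such that $p^{c_1}\epsilon$ annihilates the reduced classes in $T_e^0(B)$ for every $e$.
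\end{lem}

\begin{proof}
By (b) we may replace $T_e$ by the genuine fixed points. Let $e\ge1$, $G=C_{p^e}$ and $H=C_{p^{e-1}}$. The geometric $G$-fixed points of the cyclotomic spectrum $T$ are equivalent to $T$. So isotropy separation gives a cofiber sequence
\[
(E(G/H)_+\wedge T)^G\to T^G\to T,
\]
compatible with the action of the Burnside ring. The first term is $(T^H)_{h(G/H)}$. Finiteness follows from (a) by induction on $e$.

Give $E(G/H)$ one cell $G/H\times D^i$ in each dimension. This filters the first term with quotients $\Sigma^iT^H$. The element $\epsilon$ acts on these quotients through its restriction to $H$, which is zero. Since $T^H$ is connective, $\epsilon^{k+1}$ annihilates $\pi_k$ of the first term. By (a) there is an $s=s(p,k)$ with $p^s\pi_kT=0$. Hence $p^s\epsilon^{k+1}=p^{s+k}\epsilon$ annihilates $\pi_kT^G$. The same bound holds for $e=0$.

The reduced classes in $T_e^0(B)$ have a filtration whose quotients are subquotients of $H^k(B;\pi_kT_e)$ for $1\le k\le\dim B$. So they are annihilated by the product of the elements just found. Since $\epsilon^2=p\epsilon$, this product has the form $p^{c_1}\epsilon$.
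\end{proof}

\begin{lem}\label{lem:detect}
Let $x\in K(\cO)^0(B)$ be reduced. The images of $\tr(x)$ in the groups $T_e^0(B)$ have bounded order if and only if $\reg_j(x)=0$ for all $j\ge1$.
\end{lem}

\begin{proof}
Since $T$ is $p$-complete, $T^{h\T}=\operatorname{holim}_eT_e$. The groups $T_e^{-1}(B)$ are finite by Lemma~\ref{lem:epsilon}, so
\[
(T^{h\T})^0(B)=\lim_eT_e^0(B).
\]
Thus the images have bounded order exactly when $\tr(x)$ is torsion in $(T^{h\T})^0(B)$.

The trace factors through $K(\cO)^\wedge_p\to\TC(\cO)^\wedge_p\to T^{h\T}$. By (c), it suffices to show that the second map is injective on $\pi_{2j-1}$ for $j\ge1$. By \cite{NS} there is a fiber sequence
\[
\TC(\cO)^\wedge_p\to T^{h\T}\to(T^{tC_p})^{h\T}.
\]
So the kernel is a quotient of $\pi_{2j}(T^{tC_p})^{h\T}$, which is isomorphic to $\pi_{2j}T^{h\T}$ by (b).

By (a), the homotopy fixed point spectral sequence of $T$ vanishes in positive even total degree and consists of finite groups in positive odd total degree. Hence $\pi_{2j}T^{h\T}=0$.
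\end{proof}

\section{A Lefschetz formula for regulators}\label{sec:formula}

We prove Theorem~\ref{thm:A} for an arbitrary class $\xi\in G(A)^0(B)$, where $A=\Z[t]/(P)$. The extra generality is needed in Section~\ref{sec:almkvist}.

Let $\F_q$ split $P$. By Hensel's lemma,
\[
A\otimes\cO=\prod_{a\in\F_q}A_a,
\]
where $A_a$ is finite and free over $\cO$ and $t-\omega(a)$ is nilpotent in $A_a/p$. Correspondingly $\xi\otimes\cO$ is a sum of classes in the groups $G(A_a)^0(B)$. Let $\xi_a\in K(\cO)^0(B)$ be the underlying class of the summand indexed by $a$. For $\xi=\xi(f)$ these are the classes of the introduction.

The idea is that $t$ and its Teichm\"uller approximation have Witt vectors whose difference is negligible in positive degrees.

\begin{lem}\label{lem:witt}
Let $R$ be a commutative ring without $p$-torsion, let $w\in W_{e+1}(R)$, and let $s\ge0$. Suppose that the $i$th ghost component of $w$ is $p^{s+i+1}z_i$ for $0\le i\le e$. Then
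\[
w=p^s\sum_{i=0}^eV^i(\epsilon\,[z_i]).
\]
If $\eta\in K(\Rep(R,\cO))^0(B)$ is reduced, then $\chi_\eta(w)\in T_e^0(B)$ is annihilated by $p^{\max(c_1-s,0)}$.
\end{lem}

\begin{proof}
The $i$th ghost component of $V^i(\epsilon[z_i])$ is $p^{i+1}z_i$, and its other ghost components are zero. The ghost map is injective, which gives the formula. By (d) and Proposition~\ref{prop:char}(5),
\[
\chi_\eta(w)=p^s\sum_iV^i\big(\epsilon\,\chi_\eta([z_i])\big).
\]
Each $\chi_\eta([z_i])$ is reduced, so Lemma~\ref{lem:epsilon} applies.
\end{proof}

\begin{thm}\label{thm:formula}
Let $\xi\in G(A)^0(B)$ be reduced. There is an integer $c$, depending only on $p$, $P$ and $\dim B$, such that for all $e\geq 0$ and $m\geq 1$,
\begin{equation}\label{eq:formula}
p^c\Big(\tau_{p^e}^{(m)}(\xi)-\sum_{a\ne0}[\omega(a)]^m\tr(\xi_a)\Big)=0\qquad\text{in }T_e^0(B).
\end{equation}
The classes $\tau_{p^e}^{(m)}(\xi)\in T_e^0(B)$ have bounded order if and only if $\reg_j(\xi_a)=0$ for all $j\geq1$ and $a\ne0$.
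\end{thm}

\begin{proof}
Put $R=A\otimes\cO$ and $\eta=\xi\otimes\cO$. Let $\omega\in R$ be the element whose component in $A_a$ is $\omega(a)$. By Proposition~\ref{prop:char}(2), the image of $\tau_{p^e}^{(m)}(\xi)$ in $T_e^0(B)$ is $\chi_\eta([t^m])$.

On the summand of $\eta$ over $A_a$, the element $[\omega^m]$ acts through the image of $[\omega(a)]^m\in W_{e+1}(\cO)$. So Proposition~\ref{prop:char}(1)--(3) gives
\[
\chi_\eta([\omega^m])=\sum_{a\ne0}[\omega(a)]^m\tr(\xi_a).
\]
The term $a=0$ is absent because $[0]=0$.

The element $t-\omega$ is nilpotent in $R/p$. Choose $c_0$ with $t^{p^{c_0}}\equiv\omega^{p^{c_0}}$ modulo $p$. Taking $p$th powers and then $m$th powers gives
\[
t^{mp^i}\equiv\omega^{mp^i}\pmod{p^{\,i-c_0+1}}\qquad(i\ge c_0).
\]
Hence, for every $i\ge0$, the $i$th ghost component of $p^{c_0}([t^m]-[\omega^m])$ is divisible by $p^{i+1}$. Lemma~\ref{lem:witt} now gives \eqref{eq:formula} with $c=c_0+c_1$.

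If the regulators vanish, then the $\tr(\xi_a)$ have bounded order by Lemma~\ref{lem:detect}. By \eqref{eq:formula}, so do the $\tau_{p^e}^{(m)}(\xi)$.

Conversely, suppose that the $\tau_{p^e}^{(m)}(\xi)$ have bounded order, and fix $b\in\F_q^\times$. If $\zeta\neq1$ is a $(q-1)$st root of unity in $\cO$, then $\sum_{m=1}^{q-1}[\zeta]^m=0$, as one sees on ghost components. Therefore
\[
\sum_{m=1}^{q-1}[\omega(b)]^{-m}\sum_{a\ne0}[\omega(a)]^m\tr(\xi_a)=(q-1)\tr(\xi_b).
\]
By \eqref{eq:formula} the left side has order bounded independently of $e$. Lemma~\ref{lem:detect} shows that the regulators of $\xi_b$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:formula} to $\overline{\xi(f)}$ and use Corollary~\ref{cor:linear}.
\end{proof}

To return from $p$-adic fields to number fields we use two theorems on regulators.

\begin{enumerate}
\item[(e)] If $p$ is an odd regular prime and $j\geq2$, then $K_{2j-1}(\Q)\otimes\Q\to K_{2j-1}(\Q_p;\Q_p)$ is injective \cite{Sou,BHM}.
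\item[(f)] For a number field $F$ and an odd prime $p$, the map
\[
K_{2j-1}(F)\otimes\Q\to\prod_{v\mid p}K_{2j-1}(F_v;\Q_p)
\]
is injective for all but finitely many $j$ \cite{Sch,Sou}. See also the discussion in \cite{LRRV}.
\end{enumerate}

Condition $(R_1)$ holds because an element of $F^\times$ that is not a root of unity is a unit at almost all places, and has nonzero $p$-adic logarithm at each of them.

Let $F\subset\C$ be the splitting field of $P$. For a root $\lambda$ of $P$, taking generalized $\lambda$-eigenspaces over $F$ gives a class $\xi^\lambda\in K(F)^0(B)$.

\begin{cor}\label{cor:global}
Let $\xi\in G(A)^0(B)$ be reduced, and suppose that the classes $\tau_n(\xi)$, $n\ge1$, have bounded order. For every root $\lambda\ne0$, the component of $\xi^\lambda$ in $H^{2j-1}(B;K_{2j-1}(F)\otimes\Q)$ vanishes if $(R_j)$ holds, or if $j\ge j_0$. Here $j_0$ depends only on $P$.
\end{cor}

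\begin{proof}
Call an odd prime $p$ \emph{good} if it is unramified in $F$, and if $0$ and the distinct nonzero roots of $P$ remain distinct modulo every place over $p$. Almost all primes are good.

Let $v$ lie over a good prime, take $\cO=\cO_v$, and let $a$ be the residue of $\lambda$. Then $\xi_a$ and $\xi^\lambda$ have the same image in $K(F_v)^0(B)$. By Lemma~\ref{lem:restrict} and Theorem~\ref{thm:formula}, the regulators of $\xi_a$ vanish.

Evaluate the component of $\xi^\lambda$ on any class in $H_{2j-1}(B;\Q)$. We obtain an element of $K_{2j-1}(F)\otimes\Q$ that vanishes at every place over every good prime. If $(R_j)$ holds, it is zero. By (f), applied to one good prime, it is also zero for all sufficiently large $j$.
\end{proof}

\section{Example: Periodic points of families}\label{sec:example}

We now draw the geometric consequences.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
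By Theorem~\ref{thm:fuller} all $\tau_n(f)$ vanish. By Corollary~\ref{cor:linear} so do all $\tau_n(\xi(f))$, and hence their reduced parts. Part (3) follows from Corollary~\ref{cor:global} by applying the Borel regulator.

For (1), let $H_i'=H_i(M;\Q)$. For (2), let $H_i'\subset H_i(M;\Q)$ be the sum of the generalized eigenbundles with $\lambda\equiv a$ modulo $p$. In both cases $H_i'\otimes L$ is the sum of the $H_{i,b}\otimes L$ over a set of nonzero residues $b$ that does not depend on $i$. In case (1) this uses that $f$ is invertible on $H_*(M;\Z_p)$; a homotopy equivalence satisfies this for $p=3$.

Let $x=\sum_i(-1)^i[H_i']\in K(\Q)^0(B)$. By Lemma~\ref{lem:restrict} and Theorem~\ref{thm:formula}, the component of $x$ in $H^{2j-1}(B;K_{2j-1}(L;\Q_p))$ vanishes. A transfer argument shows that $K_*(\Q_p;\Q_p)\to K_*(L;\Q_p)$ is injective. So for $j\ge2$, (e) shows that the component of $x$ in $H^{2j-1}(B;K_{2j-1}(\Q)\otimes\Q)$ vanishes, and hence so does its Borel class. For $j=1$ the Borel class is zero because the monodromy of $H_i'$ preserves a lattice.
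\end{proof}

For bundles of closed smooth manifolds, $b_j(E)=0$ by a theorem of Bismut and Lott \cite{BL}. Dwyer, Weiss and Williams \cite{DWW} showed that this depends on smoothness. A dynamical hypothesis can take its place.

\begin{cor}
If a bundle of compact ENRs carries a continuous flow that preserves the fibers and has no rest points, then $b_j(E)=0$ for all $j$.
\end{cor}

\begin{proof}
A limit of points whose periods tend to zero is a rest point. So, by compactness, the time $s$ map has no fixed points for some $s>0$. The time $s/n$ map is fiberwise homotopic to the identity, and its $n$th iterate has no fixed points. Apply Theorem~\ref{thm:B}(1) to the identity.
\end{proof}

\begin{example}
Let $f$ be a self-map of a compact ENR with no periodic points, and let $g$ be a homeomorphism commuting with $f$. The mapping torus of $g$ is a family over the circle. Corollary~\ref{cor:global} shows that
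\[
\prod_i\det\big(g\mid H_i^\lambda\big)^{(-1)^i}
\]
is a root of unity for every $\lambda\ne0$.
\end{example}

The next example shows that Theorem~\ref{thm:B} is not a consequence of the vanishing of Reidemeister traces.

\begin{example}\label{ex:main}
Let $j\ge3$ be odd, and let $U$ be the standard representation of $\Gamma=SL_N(\Z)$. For large $N$, Borel \cite{Bor} showed that $b_j(U)\ne0$. Choose a finite connected complex $B\to B\Gamma$ on which this class is nonzero.

Let $Y=\R^N/\Z^N$ with the linear action of $\Gamma$, and let $Y'$ be the same torus with the trivial action. Choose an odd integer $d>\dim B+1$. Let $u$ be any positive multiple of the order of the finite group $\widetilde\pi^0(B)$. Put
\[
M=S^d\vee\bigvee_{u}\big(\Sigma^{d+1}Y\vee\Sigma^{d+2}Y'\big),
\]
and let $E\to B$ be the associated bundle. Let $f$ be the identity on $S^d$ and the suspension of multiplication by $2$ on each of the other summands.

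\emph{The fiberwise Reidemeister trace of every iterate vanishes.} The sphere contributes $\chi(S^d)=0$ to the fiberwise Lefschetz class of $f^n$. Each pair of suspended tori contributes the same class, and this class has degree zero, so it lies in $\widetilde\pi^0(B)$. Hence the Lefschetz class is zero. The twisted loop space $\mathcal LM^{f^n}$ is $(d-2)$-connected. So, over $B$, the map $\Sigma^\infty_+\mathcal LM^{f^n}\to\Sph$ induces a bijection on homotopy classes of sections. It takes the Reidemeister trace to the Lefschetz class, which proves the claim.

\emph{Every family fiberwise homotopic to $f$ has a periodic point.} Up to trivial bundles, the eigenbundle for $2^i$ contributes $u(-1)^i\Lambda^iU$. The prime $5$ is regular, and $2$ has order $4$ modulo $5$. If the periodic points could be removed, Theorem~\ref{thm:B}(2) would give
\[
\sum_{i\equiv r\bmod4}(-1)^ib_j(\Lambda^iU)=0
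\]
for each $r$. Then $\sum_i(-\sqrt{-1})^ib_j(\Lambda^iU)=0$ in $H^{2j-1}(B;\C)$. This contradicts Lemma~\ref{lem:exterior}.

The obstruction survives for every choice of $u$. On the other hand, for any fixed $n$ the Fuller class $\tau_n(f)$ becomes zero when $u$ is sufficiently divisible after mapping to $T_e$, for $n=p^e$. This follows from the finiteness in Lemma~\ref{lem:epsilon}. So the obstruction is a property of the whole sequence of Fuller classes.
\end{example}

\section{The $K$-theory of endomorphisms}\label{sec:almkvist}

In this section we prove Theorem~\ref{thm:C}. We first recall the rational structure of the source of $\tau$.

The category $\End\Z$ has a bounded $t$-structure whose heart consists of the $\Z[t]$-modules that are finitely generated over $\Z$. By the theorem of the heart \cite{Bar},
\[
K(\End\Z)\simeq\operatorname*{colim}_PG(\Z[t]/(P)),
\]
where $P$ runs over the monic polynomials. By localization and d\'evissage \cite{Qui}, $\widetilde K(\End\Z)$ is the colimit of the spectra $G(\Z[t^{\pm1}]/(P))$.

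The closed points of these rings have finite residue fields, whose positive $K$-groups are finite. A second localization therefore gives, for $k\ge1$, an injection
\begin{equation}\label{eq:inject}
\widetilde K_k(\End\Z)\otimes\Q\hookrightarrow\bigoplus_{\lambda}K_k(\Q(\lambda))\otimes\Q.
\end{equation}
Here $\lambda$ runs over the nonzero algebraic integers up to conjugacy. The $\lambda$-component of $\xi$ maps to the class $\xi^\lambda$ of Section~\ref{sec:formula} under a field extension, and field extensions are rationally injective. By \cite{Bor}, the right side vanishes for even $k$.

We also need to separate the target of $\tau$ into primes. Write $T_\Z=\THH(\Z)^\wedge_p$.

\begin{lem}\label{lem:primes}
Let $k\ge1$ and $\xi\in K_k(\End\Z)$. Suppose that, for every $p$, the images of the $\tau_{p^e}^{(m)}(\xi)$ in $\pi_kT_\Z^{hC_{p^e}}$ have bounded order, and that they are zero for almost all $p$. Then $\tau(\xi)$ is torsion. If they are zero for all $p$, then $\tau(\xi)=0$.
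\end{lem}

\begin{proof}
The positive homotopy groups of $\THH(\Z)$ are finite. So the fiber of $\THH(\Z)\to\prod_p\THH(\Z)^\wedge_p$ is concentrated in degree $-1$. Hence $\pi_k\THH(\Z)^{hC_n}$ is the product over $p$ of the groups $\pi_kT_\Z^{hC_n}$.

Write $n=mp^e$ with $p\nmid m$. Restriction from $C_n$ to $C_{p^e}$ is injective on the $p$th factor, since the index is prime to $p$. By Lemma~\ref{lem:restrict} it takes $\tau_n(\xi)$ to $\tau_{p^e}^{(m)}(\xi)$.
\end{proof}

Extension of scalars from $\Z_p$ to $\cO$, followed by restriction, is multiplication by $[\cO:\Z_p]$. So a set of classes has bounded order in the groups $\pi_kT_\Z^{hC_{p^e}}$ if and only if it does in the groups $\pi_kT_e$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\xi\in G_{2j-1}(\Z[t]/(P))$, and suppose that $\tau(\xi)$ is torsion. Apply Corollary~\ref{cor:global} with $B=S^{2j-1}$. If $(R_j)$ holds or $j\ge j_0$, then all $\xi^\lambda$ with $\lambda\neq0$ are torsion. By \eqref{eq:inject}, $\xi$ is torsion in $\widetilde K_{2j-1}(\End\Z)$. This proves (3), one direction of (1), and, since $(R_1)$ holds, the first claim of (2).

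Now suppose that $(R_j)$ fails, so that $j\ge2$. Then there are a number field $F$, an element $x\in K_{2j-1}(\cO_F)$ of infinite order, and a finite set of primes $S$ with the following property: $x$ vanishes in $K_{2j-1}(F_v;\Q_p)$ whenever $v\mid p$ and $p\notin S$. Enlarge $S$ to contain the primes that ramify in $F$ and the primes $p\le j+1$.

Choose a nonzero algebraic integer $\lambda$ that generates $F$ and is divisible by every prime in $S$. Let $\xi\in K_{2j-1}(\End\Z)$ be the image of $x$ under the functor $V\mapsto(V,\lambda)$. The $\lambda$-component of $\xi$ is $x$, so $\xi$ has infinite order in $\widetilde K_{2j-1}(\End\Z)$. We show that $\tau(\xi)$ is torsion.

If $p\in S$, every conjugate of $\lambda$ has residue zero. The sum in \eqref{eq:formula} vanishes, so the classes $\tau_{p^e}^{(m)}(\xi)$ have bounded order at $p$.

If $p\notin S$, the groups $K_{2j-1}(\cO_v;\Z_p)$ with $v\mid p$ are torsion free by (c). Hence $x$ vanishes in $K_{2j-1}(\cO_F\otimes\Z_p;\Z_p)$. By Proposition~\ref{prop:char}(2), the map of spectra computing $\tau_{p^e}^{(m)}(\xi)$ at $p$ factors as
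\[
K(\cO_F)\to K(\cO_F\otimes\Z_p)\to K(\End\Z_p)\to T_\Z^{hC_{p^e}}.
\]
The target is $p$-complete, so it also factors through $K(\cO_F\otimes\Z_p)^\wedge_p$. Thus $\tau_{p^e}^{(m)}(\xi)$ vanishes at $p$. By Lemma~\ref{lem:primes}, $\tau(\xi)$ is torsion. This completes the proof of (1).

It remains to find a nonzero element in the kernel of $\tau$ in degree one. Let $c_1$ be the constant of Lemma~\ref{lem:epsilon} for $p=2$ and $B=S^1$. Let $\xi$ be the image of $-1\in K_1(\Z)$ under $V\mapsto(V,2^{c_1+1})$. Its component for the eigenvalue $2^{c_1+1}$ is $-1\in K_1(\Q)$, so $\xi$ is nonzero in $\widetilde K_1(\End\Z)$. It has order two, so its images vanish at odd primes.

At $p=2$ we have $\tau_{2^e}^{(m)}(\xi)=\chi_{-1}([2^{(c_1+1)m}])$. The $i$th ghost component of this Teichm\"uller element is divisible by $2^{c_1+i+1}$. By Lemma~\ref{lem:witt} with $s=c_1$, the class is zero. Lemma~\ref{lem:primes} gives $\tau(\xi)=0$.
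\end{proof}

\appendix
\section{Borel classes of exterior powers}

This appendix contains the computation used in Example~\ref{ex:main}.

\begin{lem}\label{lem:exterior}
Let $U$ be a flat complex vector bundle of rank $N\ge j$. Then
\[
\sum_i(-s)^i\,b_j(\Lambda^iU)=-(1-s)^N\Big(\sum_{k\ge1}k^{j-1}s^k\Big)\,b_j(U).
\]
The coefficient on the right is a polynomial in $s$ whose roots are all real. In particular it is nonzero at $s=\sqrt{-1}$.
\end{lem}

\begin{proof}
Up to a normalization depending only on $j$, the class $b_j$ is the continuous cohomology class of $GL_N(\C)$ that corresponds, under the van Est isomorphism, to the cohomology suspension of $\ch_j$ in $H^{2j-1}(U(N))$. This correspondence is natural for holomorphic representations $\rho$, and the cohomology suspension annihilates decomposable classes. Hence $b_j(\rho U)=c_\rho\, b_j(U)$, where $\ch_j(\rho)\equiv c_\rho\ch_j$ modulo decomposables.

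In terms of Chern roots $x_1,\dots,x_N$,
\[
\sum_i(-s)^i\ch(\Lambda^i)=\prod_l(1-se^{x_l})=(1-s)^N\exp\Big(-\sum_{k\ge1}\frac{s^k}{k}\sum_l(e^{kx_l}-1)\Big).
\]
The degree $j$ part of $\sum_l(e^{kx_l}-1)$ is $k^j\ch_j$. Only the linear term of the exponential survives modulo decomposables, which gives the formula.

Finally, $\sum_{k\ge1}k^{j-1}s^k=sA_{j-1}(s)/(1-s)^j$, where $A_{j-1}$ is the Eulerian polynomial. It is a classical theorem of Frobenius that all roots of $A_{j-1}$ are real. For $j=3$, for instance, $A_2(s)=1+s$.
\end{proof}

\end{document}
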